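\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Optimal quantum time uncertainty in Schwarzschild-anti-de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If the cosmological constant $-\Lambda$ of a Schwarzschild-anti-de Sitter black hole is treated perturbatively, the physical time becomes an operator whose uncertainty is known to be nonzero in every state. We determine how small this uncertainty can be. For an elapsed time $\tau$ and a mean mass of at most $E$, we minimize over all states, all measurements of the evolution parameter, and all area spectra. Up to explicit numerical factors, the minimum is the least of $\tau$, $\sqrt{\tau/E}$, and $\max\{1/E,(4\Lambda\tau)^{1/3}\}$. We also obtain its exact asymptotic form for $\tau E\to\infty$, uniformly in $\Lambda$. At late times the optimal uncertainty grows as $\tau^{1/3}$, with a coefficient given by an eigenvalue of a quartic oscillator. The exponent becomes $1/2$ in five or more dimensions or with a continuous spectrum above a minimum area, and $1$ with a discrete area spectrum. Arbitrarily high resolution is possible in both the perturbative and the nonperturbative quantization. They differ in the mass that it requires, which we compute.
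\end{abstract}

\maketitle
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\section{Introduction}

A good clock needs a broad energy distribution, and in general relativity such a distribution makes the rate of the clock uncertain. Many arguments for a limited time resolution in quantum gravity rest on this conflict or on a similar one \cite{Garay}. They do not agree on how the limit depends on the elapsed time. Salecker and Wigner found a square-root law for a clock of given mass \cite{SW}. K\'arolyh\'azy, and later Ng and van Dam, proposed a cube-root law that is often associated with the holographic principle \cite{Ng}. The role of gravitational time dilation has been examined in Refs.~\cite{CGB,GP}. Recently, Berger \cite{Berger} has given a state-independent square-root bound for a clock whose redshift is linear in its energy. In that linear case the two competing errors are controlled by the same variance, and the Heisenberg relation suffices.

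The nonlinear problem arises in models where the normalization of time depends on the energy, such as Einstein-Rosen waves \cite{BMV} and doubly special relativity \cite{GM}. Gal\'an, Garay, and Mena Marug\'an \cite{GGM} posed it for the isolated horizon of a Schwarzschild-anti-de Sitter (Schwarzschild-AdS) black hole. They compared a perturbative quantization, in which evolution is generated by the Schwarzschild mass, with a nonperturbative one based on the AdS mass. Their main result is that the perturbative time uncertainty is nonzero in each state. They also estimated it in two sectors. For states whose mass moments are all small they argued for a cube-root law, with an undetermined coefficient, and for a fixed Gaussian state of large mass they found a linear law. This leaves open whether any bound holds uniformly over the states, and which power of the time is optimal.

We answer both questions. The uncertainty that we minimize is that of Ref.~\cite{GGM}, and the only restriction on the state is a bound on its mean mass. We make one ingredient more precise: the resolution of the evolution parameter is taken to be the error of an actual measurement that works throughout the interval being timed. As we will see, the Heisenberg relation alone cannot give the cube-root law for general states. We obtain upper and lower bounds that match up to a numerical factor for all values of the parameters [Eq.~(\ref{global})], the exact asymptotic minimum [Eq.~(\ref{sharp})], and the late-time behavior for a general mass function [Eq.~(\ref{late})].

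Without the gravitational rescaling of time, the problem is a familiar one in quantum estimation. The optimal relation between resolution and mean energy involves the first zero of the Airy function \cite{BF,BHZW}, and bounds for finite intervals and biased measurements are also known \cite{finite}. Our starting inequality combines an argument of Stam \cite{Stam} with a windowed Fourier transform of the evolving state, a device used in Ref.~\cite{Lu} to bound mutual information.

Section II describes the model and derives that inequality. The perturbative problem is solved in Sec.~III and compared with the nonperturbative one in Sec.~IV. Section V contains the conclusions. The Appendix treats the variational problem that fixes the constants. We set $\hbar=c=G=1$.

\section{Mass functions and horizon clocks}
\setcounter{equation}{0}

The mass of a nonrotating isolated horizon of area $A$ depends on how its time vector is normalized \cite{AFK}. Let $\Lambda$ be the absolute value of the cosmological constant and $b:=4\Lambda$. The Schwarzschild and Schwarzschild-AdS normalizations give
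\begin{equation}
M=\sqrt{\frac{A}{16\pi}},\qquad m=M+\frac{b}{3}M^3 .
\end{equation}
These masses generate evolution in the auxiliary time $T$ and in the physical time $t$, respectively. The first law of black hole dynamics relates the two times by \cite{GGM}
\begin{equation}
t=VT,\qquad V(M)=\left(\frac{dm}{dM}\right)^{-1}=\frac{1}{1+bM^2}.
\end{equation}
In the perturbative quantization $T$ is the evolution parameter, and the physical time is the operator $\hat t=V(\hat M)T$.

By a {\it clock} we will mean a self-adjoint operator $\hat M\geq0$ with any spectrum and degeneracy, a pure or mixed state $\varrho$, a running time $\overline T>0$, and a measurement. The measurement is any positive operator valued measure $F$, and its outcome $s\in\mathbb R$ is used as an estimate of $T$. The resolution of the clock is
\begin{equation}\label{DT}
(\Delta T)^2:=\sup_{0\leq T\leq\overline T}\int (s-T)^2\,
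{\rm tr}\left[e^{-i\hat MT}\varrho\, e^{i\hat MT}F(ds)\right],
\end{equation}
which we assume finite. Following Ref.~\cite{GGM}, the uncertainty in the physical time is
\begin{equation}\label{Dt}
(\Delta t)^2:=\overline T^{\,2}(\Delta V)^2+\langle V^2\rangle(\Delta T)^2 .
\end{equation}
For an unbiased reading with constant variance, this is the variance of the product of independent measurements of $V$ and $T$. Allowing for bias only enlarges the class of clocks.

We regard $M$ as a random variable with the distribution given by $\varrho$, and write
\begin{equation}
v:=\langle V\rangle,\qquad W:=\frac Vv,\qquad
\tau:=\langle\hat t\,\rangle=v\overline T,\qquad r:=\frac{\Delta t}{\tau}.
\end{equation}
The mass $M_*$ is defined by $V(M_*)=v$, with $M_*:=0$ if $b=0$. From Eq.~(\ref{Dt}),
\begin{equation}\label{basic}
(\Delta t)^2\geq\tau^2(\Delta W)^2+v^2(\Delta T)^2,\qquad
\Delta W\leq r,\qquad \Delta T/\overline T\leq r .
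\end{equation}
Our aim is to compute
\begin{equation}
\Delta_{\min}(\tau,E):=\inf\left\{\Delta t:\ v\overline T=\tau,\ \langle m\rangle\leq E\right\},
\end{equation}
where the infimum runs over all clocks. A lower bound on $\Delta_{\min}$ thus holds for every quantization of the area. We call $M_E$ the solution of $m(M_E)=E$.

Upper bounds will come from {\it canonical clocks} \cite{Holevo}. Here $\hat M$ acts by multiplication on $L^2(\mathbb R^+)$, and the state is a real function $\psi$ in the Sobolev space $H^1$ with $\psi(0)=0$. The reading has the density $(2\pi)^{-1}|\int dM\,e^{iM(s-T)}\psi(M)|^2$. It is unbiased, and for every $\overline T$
\begin{equation}\label{can}
(\Delta T)^2=K[\psi]:=\int(\psi')^2 .
\end{equation}

For lower bounds, it is not enough to replace $\Delta T$ with $1/(2\Delta M)$ in Eq.~(\ref{Dt}). To see this, fix $E$ and $b>0$, give probability $p=E/m(M_1)$ to a large mass $M_1$, and put the rest at $M=0$. Then $(\Delta V)^2\leq p$ and $(\Delta M)^2=p(1-p)M_1^2$, so the replacement yields a quantity $O(\tau^2M_1^{-3}+M_1)$. With $M_1\propto\tau^{1/2}$ this is $O(\tau^{1/2})$. The Heisenberg relation therefore cannot establish a growth of $\Delta t$ faster than $\tau^{1/4}$.

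We use instead the following property. {\it For every clock there is a random variable $Z$, independent of $M$ and with $\langle Z^2\rangle=\pi^2/\overline T^{\,2}$, such that $M+Z$ has a probability density $\varphi^2$ with $\varphi\in H^1(\mathbb R)$ and}
\begin{equation}\label{key}
K[\varphi]\leq(\Delta T)^2,\qquad \sup\varphi^2\leq\Delta T .
\end{equation}

To prove it, purify $\varrho$ to a vector $\psi$ with an ancilla that does not evolve, and let $\psi_T=e^{-i\hat MT}\psi$. By Naimark's theorem, $F$ is the compression of the spectral measure of a self-adjoint operator $\hat s$ on a larger Hilbert space. Equation (\ref{DT}) then says that $\|(T-\hat s)\psi_T\|\leq\Delta T$ on $[0,\overline T]$. Let $f(T)=(2/\overline T)^{1/2}\sin(\pi T/\overline T)$ on this interval and $f=0$ elsewhere, and let $\tilde f$ be its Fourier transform. We give $Z$ the density $|\tilde f|^2$, whose second moment is $K[f]=\pi^2/\overline T^{\,2}$. Define
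\begin{equation}
\Phi(y):=\frac{1}{\sqrt{2\pi}}\int dT\,f(T)\,e^{iy(T-\hat s)}\psi_T
=e^{-iy\hat s}\,\tilde f(y-\hat M)\,\psi,\qquad \varphi(y):=\|\Phi(y)\| .
\end{equation}
The second expression for $\Phi$ shows that $\varphi^2(y)=\langle|\tilde f(y-M)|^2\rangle$ is the density of $M+Z$. The first one can be differentiated under the integral sign, by dominated convergence:
\begin{equation}
\Phi'(y)=\frac{i\,e^{-iy\hat s}}{\sqrt{2\pi}}\int dT\,e^{iyT}f(T)\,(T-\hat s)\psi_T .
\end{equation}
Since $|\varphi'|\leq\|\Phi'\|$, Plancherel's theorem gives $K[\varphi]\leq\int dT f^2\|(T-\hat s)\psi_T\|^2\leq(\Delta T)^2$. Finally, $\varphi^2(y)=\int_{-\infty}^y\varphi\varphi'-\int_y^\infty\varphi\varphi'\leq K[\varphi]^{1/2}$, which completes the proof.

We will need a version of Eq.~(\ref{key}) for sequences of clocks. The index of the sequence is always omitted. Recall that a sequence of random variables $X$ is tight if the probability of $|X|>R$ tends to zero as $R\to\infty$, uniformly along the sequence. Suppose that, for some sequences of numbers $M_c$ and $\ell>0$,
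\begin{equation}\label{hyp}
X:=\frac{M-M_c}{\ell}\ \mbox{is tight},\qquad
\ell\,\Delta T\ \mbox{is bounded},\qquad \ell\,\overline T\to\infty .
\end{equation}
Then, along a subsequence, $X$ converges in distribution to a variable with density $\phi^2$, where
\begin{equation}\label{limit}
\phi\in H^1(\mathbb R),\qquad K[\phi]\leq\liminf\,(\ell\,\Delta T)^2 .
\end{equation}
Indeed, by Eq.~(\ref{key}) the square root of the density of $X+Z/\ell$ has $K\leq(\ell\Delta T)^2$. A subsequence of these functions converges weakly in $H^1$, and uniformly on compact sets, to some $\phi$ that satisfies Eq.~(\ref{limit}). Because $Z/\ell\to0$ in mean square, $X+Z/\ell$ is tight, so $\phi$ is normalized, and $X$ has the same limit as $X+Z/\ell$.

\section{Time Uncertainty: Perturbative Case}
\setcounter{equation}{0}

Let us state the two main results. Define
\begin{equation}
u:=\min\left\{E,(b\tau)^{-1/3}\right\},\qquad
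B:=\min\left\{\tau,\sqrt{\frac\tau E},\frac1u\right\}.
\end{equation}
{\it For all $\tau>0$, $E>0$, and $\Lambda\geq0$,}
\begin{equation}\label{global}
\frac{B}{100}\leq\Delta_{\min}\leq 11\,B .
\end{equation}
Since $B\geq\min\{\tau,1/E\}$, a small relative uncertainty is possible only if $\tau E$ is large.

In that regime the minimum can be found exactly. Let ${\cal F}$ be the set of real normalized functions $\phi\in H^1(\mathbb R)$ that vanish for $x\leq0$. We denote by $\langle\cdot\rangle_\phi$ and ${\rm Var}_\phi$ the mean and variance for the density $\phi^2$, and define
\begin{equation}\label{Q}
Q(g):=\inf\left\{K[\phi]+g^2\,{\rm Var}_\phi(x^2):\ \phi\in{\cal F},\ \langle x\rangle_\phi\leq1\right\},
\end{equation}
with the variance omitted if $g=0$. {\it As $\tau E\to\infty$, uniformly in $\Lambda\geq0$,}
\begin{equation}\label{sharp}
\Delta_{\min}^2=[1+o(1)]\,
\min\left\{\frac{2\tau}{3E},\ \frac{Q(4\Lambda\tau E^3)}{E^2}\right\}.
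\end{equation}
We show in the Appendix that $Q$ is continuous and nondecreasing, and that
\begin{equation}\label{Qlim}
Q(0)=\frac{4a^3}{27},\qquad
g^{-2/3}Q(g)\downarrow\Theta\ \ (g\to\infty),\qquad
a\leq\Theta<2.631 .
\end{equation}
Here $-a=-2.338\ldots$ is the first zero of the Airy function. The constant $\Theta$ is the lowest Dirichlet eigenvalue of $-d^2/dx^2+(x^2-c)^2$ on $\mathbb R^+$, minimized over $c$.

We prove Eq.~(\ref{global}) in Subsec.~A and Eq.~(\ref{sharp}) in Subsecs.~B and C.

\subsection{Bounds for arbitrary mass and time}

Consider a clock with $\langle m\rangle\leq E$. If $r>1/100$ the lower bound in Eq.~(\ref{global}) holds trivially, so let $r\leq1/100$. By the inequalities of Chebyshev and Markov, the conditions
\begin{equation}
|W-1|\leq2r,\qquad m\leq4E
\end{equation}
hold together with probability at least $1/2$. Let $M_1\leq M_2$ be the smallest and largest points of the spectrum that satisfy both, and put $V_i=V(M_i)$. Independently, $|Z|\leq\sqrt3\pi/\overline T$ with probability at least $2/3$. The bound (\ref{key}) on the density of $M+Z$ then requires
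\begin{equation}
\frac13\leq\left(M_2-M_1+\frac{2\sqrt3\pi}{\overline T}\right)\Delta T
\leq(M_2-M_1)\Delta T+\frac19 .
\end{equation}
Using $\Delta t\geq v\Delta T\geq V_2\Delta T/1.02$ and $V_2/V_1\geq(1-2r)/(1+2r)$, we obtain
\begin{equation}\label{two}
(M_2-M_1)\,\Delta t\geq\frac{V_2}{5},\qquad
bV_2\,(M_2^2-M_1^2)=1-\frac{V_2}{V_1}\leq4r .
\end{equation}

Suppose first that $V_2\geq1/2$. Then $(M_2-M_1)\Delta t\geq1/10$, while $M_2-M_1\leq4E$ and $b(M_2-M_1)^2\leq8\Delta t/\tau$. Hence $\Delta t\geq1/(40E)$ and $(\Delta t)^3\geq b\tau/800$, so that
\begin{equation}\label{light}
\Delta t\geq\frac{1}{40u}.
\end{equation}
If instead $V_2<1/2$, we have $1/V_2<2bM_2^2$, and therefore
\begin{equation}
\frac{1}{5\Delta t}\leq\frac{M_2-M_1}{V_2}\leq\frac{4r}{bM_2V_2^2}\leq16\,r\,bM_2^3\leq192\,rE .
\end{equation}
This gives $(\Delta t)^2\geq\tau/(960E)$. The lower bound is thus proved in both cases.

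We now turn to the upper bound. States concentrated near $M=0$, with the constant reading $s=\overline T/2$, show that $\Delta_{\min}\leq\tau/2$. Next, take the canonical clock whose state is one arch of a sine on an interval $[M_1,M_2]$. It has $\Delta T=\pi/(M_2-M_1)$ and $\Delta W\leq(V_1-V_2)/(2V_2)$, whence
\begin{equation}
(\Delta t)^2\leq V_1^2\left[\frac{b^2\tau^2}{4}(M_2^2-M_1^2)^2+\frac{\pi^2}{(M_2-M_1)^2}\right].
\end{equation}
If $\tau E\geq4\pi$, choose $M_2=M_E$ and $M_1=(1-\eta)M_E$ with $\eta^2=\pi/(\tau E)\leq1/4$. Then $V_1\leq4V_2$, $bM_2^2V_2\leq1$, and $M_2/V_2\geq E$, so that $(\Delta t)^2\leq16[\tau^2\eta^2+\pi^2/(\eta E)^2]=32\pi\tau/E$. If $\tau E<4\pi$, the bound $\tau/2$ is already smaller than this value of $\Delta t$. Similarly, if $u\tau\geq1$ we have $bu^2\leq1/(u\tau)\leq1$. The choice $M_1=0$, $M_2=3u/4$ then has $m\leq E$ and gives $(\Delta t)^2\leq18/u^2$. If $u\tau<1$, the bound $\tau/2$ suffices again. This establishes Eq.~(\ref{global}).

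The lower bound does not rely on measuring $V$ and $T$ separately. Suppose that a single reading $\hat s$ tracks the operator $\hat t$ in the sense of Ozawa \cite{Ozawa}, and also stays close to its mean value:
\begin{equation}
\|(\hat s-T\hat V)\psi_T\|\leq\delta,\qquad\|(\hat s-Tv)\psi_T\|\leq\delta
\qquad(0\leq T\leq\overline T).
\end{equation}
Then $\overline T\Delta V\leq2\delta$, and the reading $s/v$ defines a clock with $v\Delta T\leq\delta$. Our argument used $\Delta t$ only through Eq.~(\ref{basic}), so it gives $\sqrt5\,\delta\geq B/100$.

\subsection{Small mass and cube-root uncertainty}

To prove Eq.~(\ref{sharp}), it suffices to show that every sequence of parameters $(b,\tau,E)$ with $\tau E\to\infty$ has a subsequence along which the formula holds. We may therefore assume that $g:=b\tau E^3$ has a limit $g_\infty\in[0,\infty]$. Put $\gamma:=b\tau u^3=\min\{g,1\}$ and $\xi:=E/u=\max\{1,g^{1/3}\}$, with limits $\gamma_\infty$ and $\xi_\infty$. A dilation in Eq.~(\ref{Q}) gives
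\begin{equation}\label{q}
q(g):=\frac{u^2}{E^2}\,Q(g)=\inf\left\{K[\phi]+\gamma^2\,{\rm Var}_\phi(x^2):\
\phi\in{\cal F},\ \langle x\rangle_\phi\leq\xi\right\}.
\end{equation}
By Eq.~(\ref{Qlim}), $q$ is continuous, positive, and finite on $[0,\infty]$.

For the lower bound, choose clocks with $\Delta t/\Delta_{\min}\to1$. Eventually $\Delta t\leq12B$, so that $r\to0$ and $W\to1$ in probability. We may also assume that $v$ converges. Here we treat the case $v\to1$, in which the typical masses are small compared with $\Lambda^{-1/2}$.

In this case $V\to1$ in probability. Moreover, the number $V_2$ in Eq.~(\ref{two}) eventually exceeds $1/2$, so Eq.~(\ref{light}) applies and $1/40\leq u\Delta t\leq12$. It follows that $u\Delta T$ is bounded and that $u\overline T\geq u\tau=u\Delta t/r\to\infty$. Let $X=M/u$ and $X_*=M_*/u$. The identity $1-W=bV(M^2-M_*^2)$ turns Eq.~(\ref{basic}) into
\begin{equation}\label{resc}
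(u\Delta t)^2\geq v^2(u\Delta T)^2+\gamma^2\left\langle V^2(X^2-X_*^2)^2\right\rangle .
\end{equation}
In addition, $\langle X\rangle\leq\xi$ because $M\leq m$.

We claim that $X$ is tight. If $g_\infty=0$, this follows from $\langle X\rangle\leq1$. If $g_\infty>0$, Eq.~(\ref{resc}) shows that $X^2-X_*^2$ is tight. Were $X_*$ to diverge along a subsequence, $|X-X_*|\leq|X^2-X_*^2|/X_*$ would tend to zero in probability. Conditions (\ref{hyp}) would then hold with $M_c=M_*$ and $\ell=u$, but the limit would be a point mass, which has no density. Hence $X_*$ is bounded and $X$ is tight. In this case we pass to a subsequence along which $X_*$ converges.

We can now apply Eq.~(\ref{limit}) with $M_c=0$ and $\ell=u$. The limit $\phi$ belongs to ${\cal F}$, because it is continuous and $X\geq0$. Fatou's lemma for convergence in distribution gives $\langle x\rangle_\phi\leq\xi_\infty$ and, from Eq.~(\ref{resc}),
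\begin{equation}
\liminf\,(u\Delta t)^2\geq K[\phi]+\gamma_\infty^2{\rm Var}_\phi(x^2)\geq q(g_\infty).
\end{equation}
Thus $(\Delta t)^2\geq[1-o(1)]\,Q(g)/E^2$ whenever $v\to1$.

Let us check that this value is reached when it is the smaller entry in Eq.~(\ref{sharp}). In that situation $(u\tau)^2\geq3q(g)\tau E/2\to\infty$, and so $bu^2\leq1/(u\tau)\to0$. Take a smooth $\phi\in{\cal F}$ with compact support and $\langle x\rangle_\phi<\xi_\infty$, and use the canonical clock with $\psi(M)=u^{-1/2}\phi(M/u)$. On its support, $V$ and $m/M$ tend uniformly to one. The mass constraint is therefore eventually satisfied. Since $u\tau(1-V)=\gamma VX^2$,
\begin{equation}
(u\Delta t)^2\to K[\phi]+\gamma_\infty^2{\rm Var}_\phi(x^2).
\end{equation}
Such functions $\phi$ come arbitrarily close to the infimum $q(g_\infty)$ (see the Appendix).

\subsection{Large mass and square-root uncertainty}

We begin with an observation that does not depend on the form of $V$. Consider a sequence of clocks with $r\to0$, and a sequence of numbers $k>0$ such that $|V-v|\geq k|M-M_*|$ with probability tending to one. Then
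\begin{equation}\label{slope}
\liminf\frac{(\Delta t)^2}{k\tau}\geq1 .
\end{equation}
Equation (\ref{basic}) gives $(\Delta t)^2\geq2\tau\,\Delta V\Delta T$, so we only have to show that any finite limit point $L$ of $\Delta V\Delta T/k$ is at least $1/2$. Along the corresponding subsequence, let $X=(M-M_*)\Delta T$. Outside events of vanishing probability, $|X|$ is bounded by $|V-v|\Delta T/k$, whose mean square tends to $L^2$. Thus $X$ is tight, and conditions (\ref{hyp}) hold with $\ell=1/\Delta T$. The limit satisfies $K[\phi]\leq1$ and $\langle x^2\rangle_\phi\leq L^2$. The standard inequality $K[\phi]\langle x^2\rangle_\phi\geq1/4$ yields $L\geq1/2$.

Let us return to the nearly optimal clocks of Subsec.~B, and suppose now that $v$ tends to a limit smaller than one. Then $z:=bM_*^2=1/v-1$ has a limit in $(0,\infty]$. We use the identities
\begin{equation}
\frac{M^2}{M_*^2}-1=\frac{W^{-1}-1}{1-v},\qquad
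v-V=W\,\frac{M+M_*}{2M_*}\,|V'(M_*)|\,(M-M_*).
\end{equation}
The first shows that $M/M_*\to1$ in probability, and hence $m(M)/m(M_*)\to1$ as well. The second then allows us to use Eq.~(\ref{slope}) with $k=(1-\varepsilon)|V'(M_*)|$, for any $\varepsilon\in(0,1)$. Consequently
\begin{equation}\label{heavy}
(\Delta t)^2\geq[1-o(1)]\,\tau|V'(M_*)|,\qquad E\geq[1-o(1)]\,m(M_*),
\end{equation}
where
\begin{equation}\label{zid}
|V'(M_*)|=\frac{2\sqrt{bz}}{(1+z)^2},\qquad
|V'(M_*)|\,m(M_*)=\frac{2z(1+z/3)}{(1+z)^2}.
\end{equation}

The limit of $z$ cannot be finite. If it were, we would have $(\Delta t)^2\geq C\tau\sqrt b$ and $E\geq C/\sqrt b$ for some constant $C>0$. Since $r\to0$, the first inequality would force $\sqrt b/\tau\to0$. Then both $E^{-2}$ and $(b\tau)^{2/3}$ would be $o(\tau\sqrt b)$, in contradiction with $\Delta t\leq12/u$. Therefore $z\to\infty$, and Eqs.~(\ref{heavy}) and (\ref{zid}) give $(\Delta t)^2\geq[1-o(1)]\,2\tau/(3E)$. This completes the lower bound in Eq.~(\ref{sharp}).

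It remains to reach the value $2\tau/(3E)$ when it is the smaller entry, that is, when $2\tau/(3E)\leq q(g)/u^2$. As $\tau E\to\infty$, this excludes $u=E$, and it then implies $\tau E\leq[3q(g)/2]^3(bE^2)^2$. Hence $bM_E^2\to\infty$ and $E|V'(M_E)|\to2/3$. Let $\chi$ be a smooth real normalized function with compact support in the negative axis, and take the canonical clock with
\begin{equation}\label{packet}
\psi(M)=\frac{1}{\sqrt\ell}\,\chi\!\left(\frac{M-M_E}{\ell}\right),\qquad
\ell^2=\frac{V(M_E)^2}{\tau|V'(M_E)|}.
\end{equation}
From $M_E/V(M_E)\geq E$ we get $\ell^2/M_E^2=O[1/(\tau E)]$. The support thus lies in $(0,M_E)$, and the relative variations of $V$ and $V'$ on it tend to zero. Equations (\ref{Dt}) and (\ref{can}) give
\begin{equation}\label{packet2}
(\Delta t)^2=[1+o(1)]\,\tau|V'(M_E)|\,\left\{K[\chi]+{\rm Var}_\chi(x)\right\}.
\end{equation}
Translated and truncated Gaussians bring the last factor arbitrarily close to one. The proof of Eq.~(\ref{sharp}) is complete.

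Let us read off its content. For fixed $E$ and $\Lambda>0$,
\begin{equation}\label{cube}
\lim_{\tau\to\infty}\frac{\Delta_{\min}}{(4\Lambda\tau)^{1/3}}=\sqrt\Theta,\qquad
1.52<\sqrt\Theta<1.63 .
\end{equation}
The cube-root bound therefore holds for all states of bounded mean mass, however large the bound, and its optimal coefficient does not depend on $E$. This replaces the small-mass estimate $\sqrt3(\Lambda\omega_0\overline T/2)^{1/3}$ of Ref.~\cite{GGM}, where $\omega_0$ was unknown and allowed to depend on $\Lambda$.

For $\Lambda E^2\ll1$, the function $Q$ interpolates between a plateau of height $\sqrt{Q(0)}/E$ and the law (\ref{cube}). For $\Lambda E^2\gg1$, the minimum first follows
\begin{equation}\label{SWlaw}
\Delta_{\min}\simeq\sqrt{\frac{2\tau}{3E}},\qquad
\frac1E\ll\tau<\tau_c:=54\,\Theta^3\Lambda^2E^3 .
\end{equation}
This is a law of the Salecker-Wigner type, from which $\Lambda$ has dropped out. Near $\tau_c$, the optimal mass jumps from $E$ to a value of order $(\Lambda\tau)^{-1/3}$. The linear growth found in Ref.~\cite{GGM} for large masses comes from keeping the width of the state fixed, whereas the best width (\ref{packet}) decreases as $\tau^{-1/2}$.

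\subsection{Area spectrum and late-time uncertainty}

The states that saturate Eq.~(\ref{cube}) have masses of order $1/\Delta t$, which a given quantization may not provide. We therefore consider a more general situation. Let the allowed masses form an interval $[M_0,M_+)$. On it, let $V$ be any positive, continuous, and strictly monotonic function, continuously differentiable in the interior, and let $m\geq0$ satisfy $m'=1/V$. Fix $E=m(M_E)$ with $M_0<M_E<M_+$. {\it The minimum over clocks with masses in this interval satisfies}
\begin{equation}\label{late}
\lim_{\tau\to\infty}\frac{\Delta_{\min}^2}{\tau}=\inf_{M_0<M\leq M_E}|V'(M)| .
\end{equation}

For the upper bound, note that Eqs.~(\ref{packet}) and (\ref{packet2}) remain valid with $M_E$ replaced by any fixed point of $(M_0,M_E]$ where $V'\neq0$, because $\ell\to0$. Such points are dense. In particular, nearly optimal clocks have $r\to0$.

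For the lower bound, fix $M_E<M'<M''<M_+$. The set where $|W-1|\leq\sqrt r$ is an interval that contains $M_*$ and has probability at least $1-r$. It eventually meets $[M_0,M']$, whose probability is at least $1-E/m(M')>0$. For small $r$ it cannot contain both $M'$ and $M''$, since $V(M')\neq V(M'')$. So it lies in $[M_0,M'']$. Let $k$ be the infimum of $|V'|$ on $(M_0,M'']$. If $k>0$, the mean value theorem and Eq.~(\ref{slope}) give $\liminf\Delta_{\min}^2/\tau\geq k$, and for $k=0$ this is trivial. Letting $M''\to M_E$ proves Eq.~(\ref{late}).

We give three applications. First, suppose that the Schwarzschild-AdS horizon has a minimum area $16\pi M_0^2>0$. The function $|V'|$ has a single maximum, so the limit is the smaller of $|V'(M_0)|$ and $|V'(M_E)|$. Any minimum area thus raises the optimal late-time exponent to $1/2$.

Second, in $D$ spacetime dimensions one has $M\propto r_h^{D-3}$ and $m=M(1+r_h^2/l^2)$, where $r_h$ is the horizon radius and $l$ the AdS radius. Hence $V=[1+b_DM^{2/(D-3)}]^{-1}$ with a constant $b_D>0$. For $D\geq5$ the function $|V'|$ is decreasing, and the limit is $|V'(M_E)|>0$ even if $M_0=0$. The exponent is again $1/2$. The holographic counting of Ref.~\cite{Ng}, which equates the number of resolvable cells in a region with its boundary area, would give $1/(D-1)$. The two exponents agree only for $D=4$.

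Third, consider Schwarzschild-de Sitter black holes, which were left aside in Ref.~\cite{GGM}. If one adopts the normalization $m=M-bM^3/3$, then $V=(1-bM^2)^{-1}$ and $M_+=b^{-1/2}$. The limit is $2bM_0/(1-bM_0^2)^2$ for every admissible $E$.

Finally, let us return to the four-dimensional AdS case and take a discrete spectrum. Let $A_{\max}$ be the area at which $m=4E$, and assume that distinct areas up to $A_{\max}$ differ by at least $\alpha>0$. The first relation in Eq.~(\ref{two}) forces $M_2>M_1$. Both points belong to the spectrum, so $M_2^2-M_1^2\geq\alpha/(16\pi)$. The second relation then gives, for every clock with $\langle m\rangle\leq E$,
\begin{equation}\label{linear}
\Delta t\geq\tau\,\min\left\{\frac1{100},\ \frac{\alpha}{4A_{\max}+16\pi/\Lambda}\right\}.
\end{equation}
An eigenstate with a constant reading has $\Delta t=\tau/2$, so the optimal growth is linear. This is the behavior expected of any clock with finitely many accessible levels \cite{BDM}, and should not be taken as a signature of the perturbative scheme.

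\section{Time Uncertainty: Nonperturbative Case}
\setcounter{equation}{0}

In the nonperturbative quantization, $\hat m$ generates the evolution and $t$ is a parameter. Its uncertainty is given by Eq.~(\ref{DT}) with $\hat m$ and $\tau$ in place of $\hat M$ and $\overline T$. This is the case $b=0$ of our analysis. Calling the minimum $\Delta_{\rm np}$, we have for $\tau E\to\infty$
\begin{equation}\label{np}
E\,\Delta_{\rm np}\to\sqrt{Q(0)}=1.376\ldots,
\end{equation}
which reproduces the known constant \cite{BF,BHZW}. The two quantizations can now be compared at equal physical mass and equal elapsed time:
\begin{equation}
\frac{\Delta_{\min}^2}{\Delta_{\rm np}^2}=\frac{1+o(1)}{Q(0)}\,
\min\left\{\frac{2\tau E}{3},\ Q(4\Lambda\tau E^3)\right\}.
\end{equation}
We show in the Appendix that $Q(g)>Q(0)$ for $g>0$. Therefore, as $\tau E\to\infty$, this ratio tends to one if and only if $\Lambda\tau E^3\to0$, and it diverges if and only if $\Lambda\tau E^3\to\infty$.

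This refines the contrast drawn in Ref.~\cite{GGM}. Although the perturbative uncertainty is positive in each state, Eq.~(\ref{global}) shows that $\Delta_{\min}\to0$ when $E\to\infty$ at fixed $\tau$. Neither scheme has an absolute minimum uncertainty when the mass spectrum is the whole half-line.

What distinguishes them is the mass needed for a resolution $\delta$. Let $\delta/\tau\to0$, which by Eq.~(\ref{global}) requires $\tau E\to\infty$. Suppose that $\delta\leq(1-\varepsilon)\sqrt\Theta\,(4\Lambda\tau)^{1/3}$ for a fixed $\varepsilon>0$. Since $Q(g)\geq\Theta g^{2/3}$, only the first entry in Eq.~(\ref{sharp}) can be as small as $\delta^2$. The least mean masses in the two schemes are then asymptotically
\begin{equation}\label{cost}
E_{\rm pert}\simeq\frac{2\tau}{3\delta^2},\qquad E_{\rm np}\simeq\frac{\sqrt{Q(0)}}{\delta}.
\end{equation}
The cube-root scale is thus a threshold. A perturbative clock can resolve shorter times, but it then needs more mass than a nonperturbative one by a factor of order $\tau/\delta$.

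\section{Conclusion}

We have determined the least time uncertainty of a Schwarzschild-AdS horizon of bounded mean mass in the perturbative quantization. The result holds up to a numerical factor for all parameters, and is asymptotically exact whenever a small relative uncertainty is possible. The constant, square-root, and cube-root laws all appear as regimes of the single formula (\ref{sharp}). The lower bounds need no expansion in the cosmological constant and no assumption on the shape of the state or on the area spectrum.

Whether they can be saturated does depend on the spectrum. The optimal late-time exponent is $1/3$ for a continuous spectrum that reaches zero, $1/2$ for a continuous spectrum above a minimum area, and $1$ for a discrete one. In higher dimensions the value $1/3$ does not occur at all. In this model it originates in the quadratic behavior of $V$ at zero mass, which is special to four dimensions.

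These conclusions concern the horizon model of Ref.~\cite{GGM}, in which the black hole is its own clock and the time normalization depends on the area alone. We have not included evaporation or external clocks. For charged or rotating horizons, a state could spread in mass along a level set of the normalization factor, and the corresponding minimization remains open.

\section*{Appendix: Properties of the variational problem}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The infima (\ref{Q}) and (\ref{q}) can be restricted to smooth functions with compact support in $(0,\infty)$ that satisfy the constraint strictly. Indeed, one can cut off $\phi\in{\cal F}$ at large $x$, translate it slightly to the right, smooth it, and normalize it. This changes $K[\phi]$ and any finite number of its finite moments by arbitrarily small amounts. A dilation close to the identity then makes the constraint strict.

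The function $Q$ is clearly nondecreasing. On the other hand, a dilation gives
\begin{equation}
g^{-2/3}Q(g)=\inf\left\{K[\phi]+{\rm Var}_\phi(x^2):\ \phi\in{\cal F},\ \langle x\rangle_\phi\leq g^{1/3}\right\},
\end{equation}
which is nonincreasing. The two monotonicity properties imply continuity for $g>0$. Trial functions of compact support show that $Q(g)\to Q(0)$ as $g\to0$, and that $g^{-2/3}Q(g)$ tends as $g\to\infty$ to
\begin{equation}
\Theta=\inf_{\phi\in{\cal F}}\left\{K[\phi]+{\rm Var}_\phi(x^2)\right\}
=\inf_{c\in\mathbb R}\ \inf_{\phi\in{\cal F}}\int_0^\infty dx\left[(\phi')^2+(x^2-c)^2\phi^2\right].
\end{equation}
This is the eigenvalue described after Eq.~(\ref{Qlim}). Equivalently, $\Theta=2^{2/3}\min_\beta\lambda_2(\beta)$, where $\lambda_2(\beta)$ is the second eigenvalue of the Montgomery operator $-d^2/dy^2+(y^2/2-\beta)^2$ on the real line, studied in Ref.~\cite{HL}.

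The value of $Q(0)$ follows as in Ref.~\cite{BF}. For $\nu>0$, the lowest Dirichlet eigenvalue of $-d^2/dx^2+\nu x$ on $\mathbb R^+$ is $a\nu^{2/3}$. Optimizing the inequality $K[\phi]+\nu\langle x\rangle_\phi\geq a\nu^{2/3}$ over $\nu$ gives
\begin{equation}\label{airy}
K[\phi]\,\langle x\rangle_\phi^2\geq\frac{4a^3}{27},
\end{equation}
with equality for the dilations of ${\rm Ai}(x-a)$. Hence $Q(0)=4a^3/27$.

Next, an integration by parts gives $\langle x\rangle_\phi=-\int(x^2-\langle x^2\rangle_\phi)\phi\phi'$, so that $\langle x\rangle_\phi^2\leq K[\phi]\,{\rm Var}_\phi(x^2)$. Together with Eq.~(\ref{airy}), this yields
\begin{equation}
K[\phi]+g^2\,{\rm Var}_\phi(x^2)\geq K[\phi]+\frac{4a^3g^2}{27K[\phi]^2}.
\end{equation}
The constraint $\langle x\rangle_\phi\leq1$ implies $K[\phi]\geq Q(0)$, and so $Q(g)>Q(0)$ for $g>0$. For $g=1$ and without the constraint, the minimum of the right-hand side over $K[\phi]$ is $a$. Therefore $\Theta\geq a$.

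For an upper bound, take $\phi=\sqrt3\,x\,e^{-x^3/2}$. Its moments are $\langle x^j\rangle_\phi=\Gamma(1+j/3)$, which gives $K[\phi]=\Gamma(1/3)$ and ${\rm Var}_\phi(x^2)=\Gamma(7/3)-\Gamma(5/3)^2$. Optimizing over dilations,
\begin{equation}
\Theta\leq3\left\{\frac14\,\Gamma(1/3)^2\left[\Gamma(7/3)-\Gamma(5/3)^2\right]\right\}^{1/3}<2.631 .
\end{equation}

\end{document}
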